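\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rational points on hyperelliptic fibrations]{A short proof of a uniform bound for rational points on hyperelliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D45 (11L40, 11N36, 14G05)}

\begin{abstract}
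We give a short proof of a theorem of Bonolis and Browning on rational points of bounded height on surfaces fibred in hyperelliptic curves. An average over the moduli in the square sieve replaces their analysis of singular loci. The exponent improves from $3-1/20$ to $3-1/14$, and the surface need not be smooth.
\end{abstract}

\maketitle

\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f,g\in\ZZ[U_1,U_2]$ be binary forms of degrees $2n-2$ and $2n$, and let $S\subset\PP(n,2,1,1)$ be the surface
\[
Y^2=X^n+Xf(U_1,U_2)+g(U_1,U_2).
\]
Its rational points of bounded height are measured by the counting function
\[
N(S;B)=\#\left\{(x,y,u_1,u_2)\in\ZZ^4:
\begin{array}{l}
y^2=x^n+xf(u_1,u_2)+g(u_1,u_2)\\
|x|\leq B^2,~|y|\leq B^n,~|u_1|,|u_2|\leq B
\end{array}\right\}.
\]
Bonolis and Browning \cite[Thm.~1.1]{BB} proved that $N(S;B)\ll_n B^{3-1/20}(\log B)^2$ if $n\geq3$ is odd, $S$ is smooth and $g$ is separable. We shall give a simpler proof, which yields a stronger statement. Put
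\[
D=n^ng^{n-1}+(n-1)^{n-1}f^n.
\]
For odd $n$ this is the discriminant of $X^n+Xf+g$ with respect to $X$, up to sign.

\begin{thm}\label{t:main}
Let $n\geq3$ be odd. Suppose that $g$ is separable or, more generally, that $D$ is not identically zero. Then for $B\geq2$ we have
\[
N(S;B)\ll_n B^{3-1/14}(\log B)^2.
\]
The implied constant is independent of $f$ and $g$.
\end{thm}

The second hypothesis does follow from the first. Indeed, if $D=0$ then $g^{n-1}$ is a constant multiple of $f^n$, so no linear factor of $g$ is simple. The parity condition cannot be dropped: if $n$ is even, $f=0$ and $g=U_1^{2n}-U_2^{2n}$, then the solutions with $u_1=u_2$ and $y=x^{n/2}$ give $N(S;B)\gg B^3$.

The natural point of comparison is the theorem of Bombieri and Pila \cite[Thm.~5]{BP}, that an absolutely irreducible plane curve of degree $n\geq 2$ has $O_{n,\ve}(R^{1/n+\ve})$ integer points in $[-R,R]^2$. For odd $n\geq 3$ and any $a,b\in\ZZ$ it gives
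\begin{equation}\label{e:BP}
\#\{(x,y)\in\ZZ^2: y^2=x^n+ax+b,~|x|\leq B^2,~|y|\leq B^n\}\ll_{n,\ve}B^{1+\ve},
\end{equation}
and hence $N(S;B)\ll_{n,\ve}B^{3+\ve}$. More can be said when $n=3$ and $S$ is smooth, so that $S$ is a del Pezzo surface of degree $1$. Here Mendes da Costa \cite{costa} obtained an unspecified uniform power saving, and the non-uniform bound $O_S(B^{2.87})$ is recorded in \cite[\S1]{BB}. A conjecture on ranks of elliptic curves would give the exponent $2+\ve$; see Glas and Hochfilzer \cite{GH}. For $n\geq5$ we know of no improvement on \cite{BB} in the literature.

Our saving is made separately for each non-zero value of $u_2$. Let
\[
F(X,T)=X^n+Xf_0(T)+g_0(T),
\]
where $f_0,g_0\in\ZZ[T]$ have degree at most $2n$, and let $M(F;B)$ be the number of integer solutions of $y^2=F(x,t)$ with $|x|\leq B^2$, $|y|\leq B^n$ and $|t|\leq B$.

\begin{thm}\label{t:slice}
Let $n\geq3$ be odd and suppose that $D_0=n^ng_0^{n-1}+(n-1)^{n-1}f_0^n$ is non-constant. Then $M(F;B)\ll_n B^{2-1/14}(\log B)^2$ for $B\geq2$.
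\end{thm}

We keep the framework of \cite{BB}, which goes back to Pierce \cite{pierce} and Heath-Brown and Pierce \cite{HP}. Thus we use the square sieve \cite{square} with moduli that are products of two primes, followed by Heath-Brown's $q$-analogue of van der Corput differencing \cite{hybrid}. In \cite{BB} this leads to a character sum in four variables, which is bounded for individual values of its parameters. That is the difficult part of their proof \cite[\S\S3--4]{BB}, and it requires control of the singular loci of a family of complete intersections in $\PP^5$.

Our observation is that no individual bound is needed. We difference in one variable only, and meet a correlation sum $W_p(b,h,k)$ modulo a prime $p$. As the other three primes in the sieve vary, the pair $(b,h)$ moves through $\FF_p^2$ with bounded multiplicity, \emph{while the ratio $k/(bh)$ stays fixed}. The mean square of $W_p$ over such a family is given by Parseval's identity, after completing a square. (This last step is familiar from work of Gowers \cite{gowers}.) What remains is a character sum in two variables, for which the only geometric input is that $D_0$ is non-constant. A standard estimate of Hooley \cite{hooley} then applies, and we include its proof in the appendix.

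Besides \eqref{e:BP} and the prime number theorem, we quote only Weil's bound \eqref{e:weil} and the theorem of Dwork, Bombieri and Deligne stated in the appendix. No result of \cite{BB} is used.

\section{The square sieve}

From now on implied constants may depend on $n$, and we assume that $B$ is large in terms of $n$, since both theorems are trivial otherwise. We write $e_r(z)=\exp(2\pi iz/r)$. A bar over a residue denotes its inverse to the relevant modulus. Until Section \ref{s:end}, $F$ is as in Theorem \ref{t:slice}.

\subsection{Bounding the coefficients}

Uniformity in $F$ comes from a dichotomy of the kind used in \cite[Thm.~4]{annals} and \cite[Lemma~2.1]{BB}. Here it follows from interpolation.

\begin{lem}\label{l:height}
Either $M(F;B)\ll B^{3/2}$, or the coefficients of $f_0$ and $g_0$ are $O(B^{4n+2})$.
\end{lem}

\begin{proof}
Call $t$ \emph{rich} if it occurs in two of the solutions counted by $M(F;B)$, with different values of $x$. Both values satisfy $|xf_0(t)+g_0(t)|\leq2B^{2n}$, so that $f_0(t),g_0(t)\ll B^{2n+2}$. If there are $2n+1$ rich integers, Lagrange's interpolation formula gives the second alternative. Otherwise there are at most $2n$, and each contributes $O(B^{3/2})$ by \eqref{e:BP}. Every other $t$ contributes at most $2$.
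\end{proof}

We may therefore assume that the leading coefficient $\Delta$ of $D_0$ satisfies $0<|\Delta|\leq B^{O(1)}$.

\subsection{Setting up the sieve}

Put $Q=B^{5/14}$ and $P=Q^2=B^{5/7}$, and let
\[
\cP=\{p\text{ prime}: P<p\leq2P,~p\nmid\Delta\},\qquad
\cQ=\{q\text{ prime}: Q<q\leq2Q\}.
\]
These sets are disjoint. Only $O(1)$ primes exceeding $P$ divide $\Delta$, so $\#\cP\gg P/\log B$ and $\#\cQ\gg Q/\log B$.

For an odd prime $p$, let $\theta_p(m)=1$ if $m$ is a square modulo $p$, zero included, and let $\theta_p(m)=-1$ otherwise. (Compare the sieve weights in \cite{bonolis}.) This agrees with the Legendre symbol unless $p\mid m$, and it satisfies $\theta_p^2=1$. For odd square-free $r$ put $\theta_r=\prod_{p\mid r}\theta_p$ and
\[
K_r(c,t)=\frac1{\sqrt r}\sum_{x\bmod r}\theta_r(F(x,t))\,e_r(cx),\qquad
U(r,c)=\sum_{|t|\leq B}K_r(c,t).
\]
For coprime $r_0,r_1$ the Chinese remainder theorem gives
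\begin{equation}\label{e:crt}
K_{r_0r_1}(c,t)=K_{r_0}(c\bar{r_1},t)\,K_{r_1}(c\bar{r_0},t).
\end{equation}

Let $\FF$ be a finite field of odd order, with quadratic character $\chi$, and let $\psi$ be any additive character of $\FF$. If $\phi\in\FF[X]$ is not a constant multiple of a square, then Weil's bound \cite[Ch.~II, Thms.~2C$'$ and 2G]{schmidt} states that
\begin{equation}\label{e:weil}
\Big|\sum_{x\in\FF}\chi(\phi(x))\psi(x)\Big|\leq\deg(\phi)\sqrt{\#\FF}.
\end{equation}
Since $F(X,t)$ is monic of odd degree $n$, we get $|K_p(c,t)|\leq n+n/\sqrt p$. Hence $K_r(c,t)\ll1$ whenever $r$ has at most four prime factors.

Write $\EE$ for the mean over $(p,p',q,q')\in\cP^2\times\cQ^2$. Write $\EE^*$ for the same expression with the terms $p=p'$ and the terms $q=q'$ omitted.

\begin{lem}\label{l:sieve}
We have
\[
M(F;B)\ll\frac{B^3(\log B)^2}{PQ}+PQ\max_{0<|c|<P}\EE^*|U(pp'qq',c)|.
\]
\end{lem}

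\begin{proof}
The function $w(x)=2(\sin x)^2/x^2$ is non-negative and is at least $1$ on $[-1,1]$. Its Fourier transform $\widehat w$ is bounded and supported in $[-1,1]$. If $F(x,t)$ is a square then $\theta_{pq}(F(x,t))=1$ for all $p,q$, whence
\[
M(F;B)\leq2\sum_{|t|\leq B}\sum_{x\in\ZZ}w\Big(\frac x{B^2}\Big)
\bigg(\frac1{\#\cP\,\#\cQ}\sum_{p\in\cP}\sum_{q\in\cQ}\theta_{pq}(F(x,t))\bigg)^2.
\]
We expand the square, noting that $\theta_{pq}\theta_{p'q'}=\theta_r$ with $r=pp'qq'/\gcd(pq,p'q')^2$. Poisson summation in $x$ then yields
\[
M(F;B)\leq2\,\EE\bigg[\frac{B^2}{\sqrt r}\sum_{c\in\ZZ}\widehat w\Big(\frac{cB^2}r\Big)U(r,c)\bigg].
\]
Since $U(r,0)\ll B$, the terms with $c=0$ contribute
\[
\ll B^3\,\EE[r^{-1/2}]\leq B^3\Big(\frac1{\#\cP}+\frac1P\Big)\Big(\frac1{\#\cQ}+\frac1Q\Big)\ll\frac{B^3(\log B)^2}{PQ}.
\]
If $p=p'$ or $q=q'$ then $r\leq4P^2<B^2$, and there are no other terms. In the remaining case $r=pp'qq'\asymp P^2Q^2$, and only those $c$ with $|c|\leq16P^2Q^2/B^2<P$ occur. This leaves $O(P^2Q^2/B^2)$ non-zero values of $c$, each with weight $O(B^2/(PQ))$.
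\end{proof}

\subsection{The oscillatory sum}

Differencing will lead us to the sums
\[
W_p(b,h,k)=\sum_{t\in\FF_p}K_p(b,t+h)\,\overline{K_p(b,t)}\,e_p(kt).
\]
The trivial bound is $O(p)$. The following result, proved in Section \ref{s:key}, gives square-root cancellation on average.

\begin{prop}\label{p:key}
For every $p\in\cP$ and $\lambda\in\FF_p$ we have
\[
\sum_{b\in\FF_p^\times}\sum_{h\in\FF_p}|W_p(b,h,\lambda bh)|^2\ll p^3.
\]
\end{prop}

With this in hand we can bound $U(r,c)$ in mean square.

\begin{lem}\label{l:U}
If $0<|c|<P$ then $\EE^*|U(pp'qq',c)|^2\ll BP(\log B)^4$.
\end{lem}

\begin{proof}
Let $p\neq p'$ and $q\neq q'$. Put $d=qq'$ and $H=\lfloor B/P\rfloor$, so that $P<d\leq4P$ and $1\leq H<P$. Let $A(t)=K_{pp'}(c\bar d,t)$ for $|t|\leq B$, and $A(t)=0$ otherwise. Since $K_d$ has period $d$ in $t$, it follows from \eqref{e:crt} that
\[
H\,U(pp'd,c)=\sum_{|t|\leq5B}K_d(c\bar{pp'},t)\sum_{j=1}^HA(t+jd).
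\]
As $K_d\ll1$, the Cauchy--Schwarz inequality gives
\[
|U(pp'd,c)|^2\ll\frac BH\sum_{0\leq j<H}|\Sigma_j|,\quad\text{where}\quad
\Sigma_j=\sum_{t\in\ZZ}A(t+jd)\overline{A(t)}.
\]
We have $\Sigma_0\ll B$, so $j=0$ contributes $O(B^2/H)=O(BP)$. It therefore suffices to prove that
\begin{equation}\label{e:goal}
\EE^*|\Sigma_j|\ll P(\log B)^4\qquad(0<j<H).
\end{equation}

In $\Sigma_j$ the variable $t$ runs over an interval $I$ containing at most $2B+1<pp'$ integers. For $|k|<pp'/2$ we have
\[
\Big|\frac1{pp'}\sum_{t\in I}e_{pp'}(-kt)\Big|\leq\frac1{1+|k|}.
\]
Completing the sum modulo $pp'$ and factoring by \eqref{e:crt}, we obtain
\[
|\Sigma_j|\leq\sum_{|k|\leq2P^2}\frac{|W_p(c\bar{p'd},jd,k\bar{p'})|\,|W_{p'}(c\bar{pd},jd,k\bar p)|}{1+|k|}.
\]
The inequality $2|zz'|\leq|z|^2+|z'|^2$ and the symmetry between $p$ and $p'$ now give
\begin{equation}\label{e:sym}
\EE^*|\Sigma_j|\ll(\log B)\max_{k\in\ZZ}\EE^*|W_p(c\bar{p'd},jd,k\bar{p'})|^2.
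\end{equation}

Fix $k$ and $p$, and note that $p\nmid cj$. In $\FF_p$ put $b=c\bar{p'd}$ and $h=jd$. Then
\[
k\bar{p'}=\lambda bh,\quad\text{where}\quad\lambda=k\bar{cj},
\]
and $\lambda$ is independent of $p',q,q'$. Moreover, each pair $(b,h)$ arises from at most six triples $(p',q,q')$. Indeed, $h$ determines $d$ modulo $p$. This leaves at most three values of $d\in(P,4P]$, each with two ordered factorisations $qq'$. Then $b$ determines $p'$ modulo $p$, and so it determines $p'\in(P,2P]$. Hence Proposition \ref{p:key} shows that the sum of $|W_p(c\bar{p'd},jd,k\bar{p'})|^2$ over $p',q,q'$ is $O(P^3)$. Summing over $p$, we find that
\[
\EE^*|W_p(c\bar{p'd},jd,k\bar{p'})|^2\ll\frac{P^3}{\#\cP\,(\#\cQ)^2}\ll P(\log B)^3.
\]
Together with \eqref{e:sym}, this proves \eqref{e:goal}.
\end{proof}

\subsection{Completion of the proofs}\label{s:end}

By Lemmas \ref{l:sieve} and \ref{l:U} and the Cauchy--Schwarz inequality,
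\[
M(F;B)\ll\Big(\frac{B^3}{PQ}+PQ\sqrt{BP}\Big)(\log B)^2.
\]
Since $PQ=B^{15/14}$ and $\sqrt{BP}=B^{6/7}$, both terms in the bracket equal $B^{2-1/14}$. This proves Theorem \ref{t:slice}.

In Theorem \ref{t:main}, $D$ is a non-zero form of positive degree. After interchanging $U_1$ and $U_2$ if necessary, we may assume that it involves $U_1$. Then $D(T,u_2)$ is non-constant for every $u_2\neq0$, and Theorem \ref{t:slice} applies with $f_0=f(T,u_2)$ and $g_0=g(T,u_2)$. The non-zero values of $u_2$ thus contribute $O(B^{3-1/14}(\log B)^2)$ to $N(S;B)$. The value $u_2=0$ contributes $O(B^{5/2})$, by \eqref{e:BP}. This proves Theorem \ref{t:main}.

\section{The key character sum on average}\label{s:key}

It remains to prove Proposition \ref{p:key}. Fix $b\in\FF_p^\times$, and put
\[
L(t)=K_p(b,t)\,e_p(\bar2\lambda bt^2),\qquad\widehat L(\xi)=\sum_{t\in\FF_p}L(t)e_p(\xi t).
\]
Since $(t+h)^2-t^2=2ht+h^2$, we have $|W_p(b,h,\lambda bh)|=|\sum_tL(t+h)\overline{L(t)}|$. Parseval's identity therefore gives
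\[
\sum_{h\in\FF_p}|W_p(b,h,\lambda bh)|^2=\frac1p\sum_{\xi\in\FF_p}|\widehat L(\xi)|^4.
\]
We claim that $\widehat L(\xi)\ll\sqrt p$ for every $\xi$. The right hand side is then $O(p^2)$, and the proposition follows on summing over $b$.

To prove the claim, let $\rho(T)=\bar2\lambda T^2+\bar b\xi T$ and $G(Z,T)=F(Z-\rho(T),T)$. Then $G\in\FF_p[Z,T]$ has degree at most $2n+2$ and is monic of degree $n$ in $Z$. In particular it has at most $np$ zeros in $\FF_p^2$. The substitution $z=x+\rho(t)$ gives
\begin{equation}\label{e:L}
\sqrt p\,\widehat L(\xi)=\sum_{z,t\in\FF_p}\theta_p(G(z,t))e_p(bz)
=\sum_{z,t\in\FF_p}\Big(\frac{G(z,t)}p\Big)e_p(bz)+O(p).
\end{equation}
Discriminants are invariant under translation, so the discriminant of $G$ with respect to $Z$ is $\pm D_0(T)$. This is non-constant modulo $p$, because $p\nmid\Delta$. Hence $G$ involves $T$. It is also square-free: since $G$ is monic in $Z$, a repeated factor would involve $Z$ and make the discriminant vanish. By Theorem \ref{t:hooley} below, \eqref{e:L} is $O(p)$, as claimed. \qed

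\appendix

\section{Hooley's estimate for sums in two variables}

Both the following result and its proof are taken from work of Hooley \cite{hooley}, specialised to the case that we need. The same method is used in \cite{BB}. In this appendix implied constants depend only on $\delta$.

\begin{thm}[Hooley]\label{t:hooley}
Let $p$ be an odd prime. Let $G\in\FF_p[Z,T]$ be a square-free polynomial of degree at most $\delta$ which involves $T$. Then for all $b\in\FF_p^\times$ we have
\[
\sum_{z,t\in\FF_p}\Big(\frac{G(z,t)}p\Big)e_p(bz)\ll p.
\]
\end{thm}

Let $\chi_m$ be the quadratic character of $\FF_{p^m}$, and let $\psi_m=e_p\circ\Tr_{\FF_{p^m}/\FF_p}$. We use the following general theorem. If $\Phi,\Psi\in\FF_p[X_1,X_2,X_3]$ have degree $O(1)$, then there are distinct non-zero algebraic numbers $\omega_i$ and non-zero integers $a_i$ such that
\begin{equation}\label{e:DBD}
\sum_{\substack{\mathbf x\in\FF_{p^m}^3\\ \Phi(\mathbf x)=0}}\psi_m(\Psi(\mathbf x))=\sum_ia_i\omega_i^m\quad\text{for all $m\geq1$},\qquad\sum_i|a_i|\ll1.
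\end{equation}
Moreover, for each $i$ there is an integer $\nu_i$ such that all conjugates of $\omega_i$ over $\QQ$ have absolute value $p^{\nu_i/2}$. The formula is due to Dwork \cite{dwork} and Bombieri \cite{bom1}, the bound for the $a_i$ to Bombieri \cite{bom2}, and the last assertion to Deligne \cite[Thm.~3.3.1]{deligne}.

\begin{proof}[Proof of Theorem \ref{t:hooley}]
We may assume that $p$ is large in terms of $\delta$. By Gauss's lemma, $G$ is square-free in $\FF_p(Z)[T]$. Its degree in $T$ is positive and less than $p$, so it is separable. Its leading coefficient and discriminant with respect to $T$ are thus non-zero polynomials in $Z$ of degree $O(1)$. Hence $G(z,T)$ is non-constant and separable for all but $O(1)$ elements $z\in\bar\FF_p$. For $b\in\FF_{p^m}$ put
\[
V_m(b)=\sum_{z,t\in\FF_{p^m}}\chi_m(G(z,t))\psi_m(bz).
\]
Parseval's identity and \eqref{e:weil} give
\begin{equation}\label{e:moment}
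\sum_{b\in\FF_{p^m}}|V_m(b)|^2=p^m\sum_{z\in\FF_{p^m}}\Big|\sum_{t\in\FF_{p^m}}\chi_m(G(z,t))\Big|^2\ll p^{3m}.
\end{equation}

Since $\sum_z\psi_m(z)=0$, the sum $V_m(1)$ equals the sum of $\psi_m(z)$ over the surface $y^2=G(z,t)$. It therefore has the form \eqref{e:DBD}. For $b\in\FF_p^\times$, choose an automorphism $\sigma_b$ of $\bar\QQ$ sending $e_p(1)$ to $e_p(b)$. Then
\[
V_m(b)=\sigma_b(V_m(1))=\sum_ia_i\,\sigma_b(\omega_i)^m.
\]
If every $\nu_i$ is at most $2$, this gives $V_1(b)\ll p$, as required.

Suppose instead that $\nu=\max_i\nu_i\geq3$. The numbers $p^{-\nu/2}\sigma_b(\omega_i)$ are distinct points of the closed unit disc. On expanding the square and summing geometric series, we see that
\[
\lim_{J\to\infty}\frac1J\sum_{m\leq J}p^{-\nu m}|V_m(b)|^2=\sum_{i:\,\nu_i=\nu}a_i^2\geq1
\]
for each $b\in\FF_p^\times$. Summing over these $b$ and applying \eqref{e:moment}, we obtain $p-1\ll1$. This is a contradiction for large $p$.
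\end{proof}

\end{document}
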